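\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Width}{Width}
\DeclareMathOperator{\Space}{Space}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Far}{Far}
\DeclareMathOperator{\lev}{lev}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ResXor}{\Res(\oplus)}
\newcommand{\PHP}{\mathrm{PHP}}
\newcommand{\HOLES}{\mathrm{HOLES}}
\newcommand{\Ordering}{\mathrm{Ordering}}
\newcommand{\ORDER}{\mathrm{ORDER}}
\newcommand{\DLO}{\mathrm{DLO}}
\newcommand{\GOP}{\mathrm{GOP}}

\title{Beyond Resolution Over Linear Equations:\\ Tight Space Bounds for Boolean Functions of Linear Clauses}
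\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gryaznov, Ovcharov and Riazanov (ACM Trans.\ Comput.\ Theory'24) proved that $m$-extensible formulas need space $m$ and tree-like size $2^m$ in $\ResXor$. We extend their bounds to semantic refutations that work with arbitrary Boolean functions of linear clauses.

If the memory is a function of $s$ linear clauses with alternation $a$, then $as\ge m$. The system $\ResXor$ has $a=1$, and the bound is tight up to constant factors for all $a\le s$. For the pigeonhole principle, the ordering principle and random $3$-CNFs we remove the dependence on $a$ and prove the optimal bound $s=\Omega(n)$. In particular, the ordering principle needs monomial space $\Theta(n)$ in Polynomial Calculus with Resolution, improving the bound $\Omega(\sqrt n)$ of Galesi, Ko\l odziejczyk and Thapen. We also extend the width-space relation to this model and prove quadratic lower bounds on total space in $\ResXor$.
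\end{abstract}

\section{Introduction}

The space of a resolution refutation is the number of clauses that a verifier has to store at once~\cite{ET,ABRW}. Lower bounds for it usually rest on a simple fact: a conjunction of $s$ clauses can be kept true by fixing $s$ literals. This is how Atserias and Dalmau~\cite{AD} bound space from below by width. The fact fails for other functions of $s$ clauses, since keeping one wide clause \emph{false} takes many literals. This paper deals with that difficulty for clauses whose literals are linear equations.

\paragraph{Extensible formulas.}
The system $\ResXor$ of Itsykson and Sokolov~\cite{IS} reasons with disjunctions of linear equations over $\bbF_2$. Gryaznov, Ovcharov and Riazanov~\cite{GOR} defined $m$-extensible formulas, a linear-algebraic counterpart of the semiwide formulas of~\cite{ABRW}. Their main theorems say that such formulas need tree-like size $2^m$ and space $m$. They applied this to the pigeonhole, ordering and dense linear ordering principles, and they proved $\Space(\phi)\ge\Width(\phi)-r-1$ for $r$-CNFs. Braun~\cite{Braun} and Pang~\cite{Pang} have since obtained exponential bounds on dag-like size in $\ResXor$. Their results concern size only, and no such bound holds for the ordering principle, which has short resolution proofs.

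\paragraph{Boolean functions of clauses.}
Alekhnovich et al.~\cite{ABRW} introduced the functional calculus, where the memory may be any Boolean function of $s$ ordinary clauses. This model captures monomial space in Polynomial Calculus with Resolution (PCR) over every field. Linear monomial space bounds are known for the pigeonhole principle~\cite{ABRW} and for random CNFs~\cite{BG,BBG}. Galesi, Ko\l odziejczyk and Thapen~\cite{GKT} proved that monomial space is at least roughly the square root of resolution width. For the ordering principle this gives $\Omega(\sqrt n)$, the best published bound we know of.

We allow the memory to be any Boolean function of $s$ \emph{linear} clauses, and call such refutations \emph{functional}. They include $\ResXor$ and PCR. They also include Polynomial Calculus over $\bbF_2$ with lines written as sums of products of affine forms, where space counts the products. We are not aware of earlier space lower bounds for this model.

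\subsection{Our contribution}

\begin{enumerate}
\item A functional refutation of an $m$-extensible formula with space $s$ and alternation $a$ satisfies $as\ge m$ (Theorem~\ref{thm:space}). A tree-like refutation whose lines are functions of $k$ linear clauses has size $2^{\Omega(m/k)}$ (Theorem~\ref{thm:tree}). The two main theorems of~\cite{GOR}, with their constants, are special cases. The space bound is tight up to constant factors (Theorem~\ref{thm:tight}), so for unrestricted alternation extensibility alone gives only $s=\Omega(\sqrt m)$.

\item We give a condition under which the space is linear for \emph{every} alternation (Theorem~\ref{thm:linear}). It yields the optimal bound $\Omega(n)$ for the pigeonhole principle, the ordering principle, its bounded-width graph version, and random $3$-CNFs (Section~\ref{sec:app}). This is the main technical result.

\item Every linear $r$-CNF with $r\ge2$ satisfies $\Width(\phi)\le as+r$. Moreover, $\ResXor$ refutations must at some point store $\Omega(m^2)$ linear literals, where $m$ is either the extensibility parameter or $\Width(\phi)-r$ (Theorems~\ref{thm:total} and~\ref{thm:width}).
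\end{enumerate}

For the dense linear ordering principle our bound is linear when the alternation is bounded, but only $\Omega(\sqrt n)$ in general. We leave that case open.

\section{Preliminaries}

\subsection{Resolution over linear equations}

A \emph{linear clause} is a disjunction of a set of linear equations over $\bbF_2$, its \emph{literals}. Its \emph{width} is the number of literals. The negation of a linear clause is a linear system, and conversely. A \emph{linear CNF} is a finite set of linear clauses. The rules of $\ResXor$ are resolution, which derives $B\lor B'$ from $B\lor(f=0)$ and $B'\lor(f=1)$, and weakening, which derives $D$ from $C$ whenever $C\vDash D$.

To measure space we present a refutation of $\phi$ as a sequence of sets of clauses, called \emph{configurations}. The first is empty and the last contains the empty clause. Each step downloads a clause of $\phi$, erases a clause, or adds the result of one rule application. $\Space(\phi)$ is the least possible size of the largest configuration, and $\Width(\phi)$ is the least possible width of the widest clause.

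\subsection{Functional refutations}

A function $g\colon\{0,1\}^k\to\{0,1\}$ has \emph{alternation at most $a$} if $g=\eta\bmod 2$ for some monotone $\eta\colon\{0,1\}^k\to\{0,\dots,a\}$. Monotone functions have alternation at most $1$. Every $g$ has alternation at most $k+1$: let $\eta(z)$ be $g(0)$ plus the largest number of changes of $g$ along a chain from $0$ to $z$. Substituting monotone functions into $g$ does not increase its alternation.

A \emph{functional refutation} of $\phi$ is a sequence $M_0,\dots,M_t$, where $M_i$ is a Boolean function $g_i$ of the truth values of a set $\calE_i$ of linear clauses, such that:
\begin{enumerate}
\item $\calE_0=\calE_t=\emptyset$, $M_0=1$ and $M_t=0$.
\item For every $i<t$ there is $C\in\phi$ with $M_i\land C\vDash M_{i+1}$.
\end{enumerate}
Its \emph{space} is $s=\max_i|\calE_i\cup\calE_{i+1}|$. Its \emph{alternation} $a$ is the largest alternation of any $g_i$, so $1\le a\le s+1$. The length $t$ and the widths of the clauses are unrestricted.

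Consecutive $\ResXor$ configurations are nested, so a $\ResXor$ refutation of space $s$ gives a functional refutation of space $s$ and alternation $1$. A monomial in Boolean variables and their negations vanishes exactly when a certain clause is true. Hence a PCR refutation that stores at most $s$ distinct monomials also gives a functional refutation of space at most $s$.

\subsection{Linear algebra}

We use Rado's theorem in its defect form, see~\cite[Section~11.2]{Oxley}.

\begin{lemma}[Rado]\label{lem:rado}
Let $V$ and $(V_D)_{D\in L}$ be finite sets of vectors. One can choose at most one vector from each $V_D$ so that the chosen vectors together with $V$ have rank
\[
\min_{L'\subseteq L}\Big(\rk\Big(V\cup\bigcup_{D\in L'}V_D\Big)+|L\setminus L'|\Big).
\]
\end{lemma}

If $\rk(R,C)$ is the rank of the submatrix of a matrix $G$ with rows $R$ and columns $C$, then
\begin{equation}\label{eq:bisub}
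\rk(R_1,C_1)+\rk(R_2,C_2)\ge\rk(R_1\cup R_2,C_1\cap C_2)+\rk(R_1\cap R_2,C_1\cup C_2).
\end{equation}
This is the submodularity of column rank in the matrix $[\,I\mid G\,]$.

\section{$m$-extensible formulas}

Let $F$ be a satisfiable subset of a linear CNF $\phi$. We call an assignment \emph{proper} if it satisfies $F$. Following~\cite{GOR}, $\phi$ is \emph{$m$-extensible w.r.t.\ $F$} if the following holds for each $C\in\phi\setminus F$: whenever a system of fewer than $m$ linear equations has a proper solution, it has one that satisfies $C$.

To treat extensibility and width together we use a weaker notion. An \emph{$m$-strategy} for $\phi$ is a non-empty family $\calH$ of sets of linear equations, closed under subsets, with the following property.
\begin{itemize}
\item[$(*)$] If $A\in\calH$, $|A|<m$, $C\in\phi$, and $B$ is a linear clause with $A\land C\vDash B$, then $A\cup\{e\}\in\calH$ for some literal $e$ of $B$.
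\end{itemize}

\begin{lemma}\label{lem:strategy}
An $m$-extensible formula has an $m$-strategy.
\end{lemma}
\begin{proof}
Let $\calH$ consist of the systems that have a proper solution. In the situation of $(*)$, some proper solution of $A$ satisfies $C$, and hence a literal of $B$.
\end{proof}

The next proof adapts the interval-narrowing argument of~\cite{GKT}. We measure progress by alternation, where~\cite{GKT} counts vanishing monomials.

\begin{theorem}\label{thm:space}
Suppose that $\phi$ has an $m$-strategy, as it does if it is $m$-extensible. Then every functional refutation of $\phi$ with space $s$ and alternation $a$ satisfies $as\ge m$. In particular, $s(s+1)\ge m$.
\end{theorem}
\begin{proof}
Write $g_p=\eta_p\bmod2$ with $\eta_p$ monotone and at most $a$. A set $A$ of equations \emph{marks} a clause if it contains one of its literals. Let $\eta_p(A)$ be the value of $\eta_p$ on the vector that indicates the marked clauses of $\calE_p$. An \emph{extension} of $A$ is a superset of $A$ in $\calH$. We say that $A$ \emph{fixes $p$ at $v$} if $\eta_p(A')\bmod 2=v$ for all extensions $A'$.

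For $k=a,a-1,\dots,0$ we find $A\in\calH$ and $i<j$ such that:
\begin{enumerate}
\item $|A|\le(a-k)s$.
\item $A$ fixes $i$ at $1$ and $j$ at $0$.
\item $\eta_p(A')\le k$ for all $i<p<j$ and all extensions $A'$.
\end{enumerate}
For $k=a$ take $A=\emptyset$, $i=0$ and $j=t$. To pass from $k$ to $k-1$, consider the indices $i<p<j$ with $\eta_p(A')=k$ for some extension $A'$. If there are none, change nothing. Otherwise take the largest such $p$ if $k$ is odd and the smallest if $k$ is even. For each clause of $\calE_p$ marked by the corresponding $A'$, add to $A$ one literal of that clause from $A'$. By monotonicity $\eta_p$ now equals $k$ on all extensions. Replace $i$ by $p$ if $k$ is odd, and $j$ by $p$ if $k$ is even. The three conditions hold for $k-1$.

At the end $A$ fixes $i$ at $1$ and $i+1$ at $0$. Put $\calE=\calE_i\cup\calE_{i+1}$. As long as it is possible within $\calH$, add to $A$ a literal of an unmarked clause of $\calE$. These equations and those added in the step from $k=1$ to $k=0$ correspond to distinct clauses of $\calE$. So we still have $|A|\le as$.

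Let $B$ be the disjunction of the unmarked clauses of $\calE$, and let $C\in\phi$ satisfy $M_i\land C\vDash M_{i+1}$. Under a solution of $A\land\neg B$ the true clauses of $\calE$ are exactly the marked ones. Then $M_i=1$ and $M_{i+1}=0$, so $C$ is false. Thus $A\land C\vDash B$. No literal of $B$ can be added to $A$, so $(*)$ gives $|A|\ge m$.
\end{proof}

\begin{theorem}\label{thm:tree}
Let $\phi$ be $m$-extensible. Consider a tree whose leaves are clauses of $\phi$ and whose root is the constant $0$. Suppose that each internal node is a Boolean function of at most $k$ linear clauses and is implied by its at most two children. Then the tree has at least $(3/2)^{m/k}$ leaves. If the functions are monotone, it has at least $2^{m/k}$ leaves.
\end{theorem}
\begin{proof}
Let $S$ be the number of leaves, and let $X_A$ be the set of proper solutions of a system $A$. If $X_A\neq\emptyset$, we can make any node constant on $X_A$ by adding at most $k$ equations, while keeping $X_A$ non-empty. To do so, take $\sigma\in X_A$ that satisfies a maximal set of the clauses of the node, and add one true literal from each of them. In the same way a monotone node that is true somewhere on $X_A$ can be made true.

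Start with $A=\emptyset$ and let $u$ be the root. We keep $u$ false on $X_A$. Call a leaf \emph{live} if it is below $u$ and no node on the path to it from $u$ has been made true. Every $\sigma\in X_A$ falsifies a live leaf. While there are $\lambda\ge2$ live leaves, choose a node whose subtree has between $\lambda/3$ and $2\lambda/3$ of them, and make it constant. If it becomes false, it is the new $u$. After at most $\log_{3/2}S$ rounds one live leaf remains, and all of $X_A$ falsifies it. Extensibility gives $m\le|A|\le k\log_{3/2}S$.

In the monotone case walk down from the root, looking at the child with the most leaves. If it is false on all of $X_A$, move to it. Otherwise make it true and move to the other child. Equations are added at most $\log_2S$ times, so $m\le k\log_2S$.
\end{proof}

For $\ResXor$ itself we can also show that many of the stored clauses are wide. For resolution, bounds of this kind are due to Bonacina, Galesi and Thapen~\cite{BGT} and Bonacina~\cite{Bon}; see also~\cite{GKT}.

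\begin{theorem}\label{thm:total}
Suppose that $\phi$ has an $m$-strategy, and let $w\ge0$ be an integer. Every $\ResXor$ refutation of $\phi$ has a configuration with at least $m-2w-3$ clauses of width greater than $w$. In particular, some configuration contains $m^2/8-O(m)$ occurrences of literals.
\end{theorem}
\begin{proof}
Call a clause \emph{narrow} if its width is at most $w$, and \emph{wide} otherwise. Suppose that every configuration has at most $m-2w-4$ wide clauses. Let $D^*$ be the first narrow clause of the refutation with $\neg D^*\in\calH$. It exists because the empty clause qualifies. Until $D^*$ appears we maintain $A\in\calH$ consisting of $\neg D^*$ and one literal from each stored wide clause. Thus $|A|\le m-w-4$.

Let $D$ be a narrow clause that appears before $D^*$, and let $A'\in\calH$ have size at most $m-w$. Then a literal of $D$ can be added to $A'$. Indeed, apply $(*)$ to the tautology $e\lor\neg e$ for each literal $e$ of $D$ in turn. Since $\neg D\notin\calH$, some $e$ gets added, and we discard the other new equations.

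When a clause $D$ enters the memory, temporarily add a literal from each of its narrow premises, of which there are at most two. The resulting system and a clause of $\phi$ imply $D$, so by $(*)$ we can add a literal of $D$. For wide $D$ this maintains the invariant. For $D=D^*$ it gives an inconsistent member of $\calH$ of size less than $m$, contradicting $(*)$ with $B$ empty. For the last claim take $w=\lfloor m/4\rfloor$.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thm:tight}
For all $1\le h\le k$ there is an $hk$-extensible CNF that has a functional refutation of space at most $24k$ and alternation at most $2h+2$.
\end{theorem}
\begin{proof}
\emph{The formula.} Take a path on the vertices $0,\dots,2^h-1$, where edge $p$ joins $p-1$ and $p$. Each edge carries $k+h$ \emph{blocks}. A block $u$ consists of $N=hk$ variables $y_{u,1},\dots,y_{u,N}$. The \emph{type} of an assignment is the set of blocks that contain a $1$. For a set $S$ of blocks, let $n_p(S)$ be the number of its blocks on edge $p$. Define the \emph{colour} $c_p(S)=\max(n_p(S)-k,0)\bmod 2$, and put $c_0=1$ and $c_{2^h}=0$.

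Let $I_j(q)$ be the dyadic interval of $2^j$ vertices that contains $q$. The \emph{level} $\lev(p,q)\in[h]$ is the least $j$ such that both ends of $p$ lie in $I_j(q)$. A set $S$ is \emph{admissible with sink $q$} if for every edge $p$
\[
k\le n_p(S)\le k+\lev(p,q)\qquad\text{and}\qquad c_p(S)=1\iff p\le q.
\]
Then $c_v(S)=c_{v+1}(S)$ for all vertices $v\ne q$. Any set with exactly $k$ blocks on each edge is admissible with sink $0$.

Let $F$ be a CNF stating that the type is contained in an admissible set. A \emph{descriptor at $v$} is a pair $(T,\alpha)$, where $T$ is a set of blocks on the edges at $v$ and $\alpha\in[N]^T$. The formula $\phi$ consists of $F$ and, for each descriptor with $c_v(T)\ne c_{v+1}(T)$, the clause
\[
\bigvee_{u\in T}\neg y_{u,\alpha_u}\ \lor\ \bigvee_{u\notin T}\ \bigvee_{i\in[N]}y_{u,i}.
\]
Here $u$ ranges over the blocks on the edges at $v$.

\emph{Extensibility.} Let $|S|<hk$, and let $S$ be contained in an admissible set with sink $q$. We claim that $S$ is also contained in one with a different sink. For some $j$, the edges of level $j$ carry fewer than $k$ blocks of $S$. Move the sink to any vertex of $I_j(q)\setminus I_{j-1}(q)$. Edges of level above $j$ keep their level and their required colour, and we leave them unchanged. Edges of level below $j$ now have level $j$, so we may add one block to each whose colour must change. On each edge of former level $j$ we take $k$ or $k+1$ blocks, including those of $S$. This proves the claim.

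Suppose that a system of fewer than $hk$ equations has a proper solution. As in Garl\'{\i}k's argument in~\cite{GOR}, take one, $\sigma$, with the fewest ones. Changing ones to zeros preserves $F$, so the columns of the system at the ones of $\sigma$ are independent. Hence the type $S$ of $\sigma$ has size less than $hk$. Suppose that $\sigma$ falsifies the clause of $(T,\alpha)$ at $v$, so that $T$ is the part of $S$ at $v$. By the claim, $S$ lies in an admissible set whose sink is not $v$. That set must have a block $u\notin T$ at $v$. The $N$ columns of $u$ are dependent, so there is a solution of type $S\cup\{u\}$. It is proper and satisfies the clause.

\emph{The refutation.} For $v=0,\dots,2^h-1$ we pass from $[c_v=1]$ to $[c_{v+1}=1]$. The descriptor $\operatorname{desc}(y)$ of an assignment $y$ records its non-zero blocks at $v$ and the position of the last $1$ in each. Order descriptors first by a linear extension of inclusion on $T$, and then lexicographically by $\alpha$. For the descriptors $\delta=(T,\alpha)$ in increasing order, use
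\[
[c_{v+1}=1]\ \lor\ \big([c_v=1]\land[\operatorname{desc}(y)>\delta]\big).
\]
An assignment lost at step $\delta$ has descriptor $\delta$ and $c_v\ne c_{v+1}$, so it falsifies the clause of $\delta$. The last function equals $[c_{v+1}=1]$.

The predicate $[\operatorname{desc}(y)>\delta]$ is a monotone function of the clauses $\bigvee_iy_{u,i}$ for all $u$ at $v$, and $\bigvee_{i\ge\alpha_u}y_{u,i}$ and $\bigvee_{i>\alpha_u}y_{u,i}$ for $u\in T$. There are at most $12k$ of these. Each colour is a function of $h$ monotone thresholds of the same clauses. So the space is at most $24k$ and the alternation is at most $2h+2$.
\end{proof}

\section{Expanding formulas}

By Theorem~\ref{thm:tight}, a linear bound for unrestricted alternation has to use more about $F$ than extensibility. What we use is a form of Hall's theorem for proper assignments.

A \emph{rank function} for a satisfiable $F$ is a monotone submodular real function $\rho$ on sets of linear clauses, with $\rho(\emptyset)=0$ and the following \emph{Hall property}. Suppose that $J$ and $L$ are disjoint and
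\[
\rho(J\cup L')\ge\rho(J)+|L'|\quad\text{for all }L'\subseteq L.
\]
Then for every proper $\sigma$ there is a proper $\tau$ that satisfies all clauses of $L$ and gives each clause of $J$ the same truth value as $\sigma$.

We say that $\phi$ is \emph{$(m,\varepsilon)$-expanding w.r.t.\ $F\subseteq\phi$} if $F$ has a rank function with $\rho(J)\ge(1+\varepsilon)|J|$ for all $J\subseteq\phi\setminus F$ of size at most $m$.

As in~\cite{ABRW,BG}, we maintain a small satisfiable set of clauses that implies the memory. Those papers shrink the set using matchings of variables. We shrink it by minimizing a submodular function.

\begin{theorem}\label{thm:linear}
Let $\phi$ be $(m,\varepsilon)$-expanding w.r.t.\ $F$, where $0<\varepsilon\le1$. Then every functional refutation of $\phi$ has space greater than $\varepsilon^2(m-1)/20$.
\end{theorem}
\begin{proof}
Suppose that a refutation has space $s\le\varepsilon^2(m-1)/20$. Put
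\[
\psi=\phi\setminus F,\qquad\delta=\varepsilon/2,\qquad b=1+\delta,\qquad\lambda=b^2s/\delta^2 .
\]
Since $b/\delta\le3/\varepsilon$, we have $2\lambda+2s+1\le m$. Call a set $J$ of clauses \emph{allowed} if $|J\cap\psi|\le m$. Call a set $\calD$ disjoint from $\psi$ \emph{good} if $\rho(J)\ge b|J|$ for all allowed $J\subseteq\calD\cup\psi$. We show that for every $i$ there are a good $\calD$ and a set $P\subseteq\psi$ with
\begin{equation}\label{eq:inv}
|\calD|\le bs/\delta,\qquad|P|\le\lambda+s,\qquad F\land\calD\land P\vDash M_i.
\end{equation}
The Hall property with $J=\emptyset$ and $L=\calD\cup P$ shows that $F\land\calD\land P$ is satisfiable. So the case $i=t$ is a contradiction.

For $i=0$ take $\calD=P=\emptyset$. Given~\eqref{eq:inv} for $i$, add to $P$ the clause used in the next step, unless it lies in $F$. Now $|P|\le\lambda+s+1$ and $F\land\calD\land P\vDash M_{i+1}$. Put $\calE=\calE_{i+1}$ and $\calO=\calD\setminus\calE$. Give weight $1$ to the clauses of $\calO$ and weight $b$ to those of $\calE\cup\psi$, and write $w(J)$ for the total weight of $J$. Choose an allowed $J\subseteq\calD\cup\calE\cup\psi$ that minimizes $\rho(J)-w(J)$. Define
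\[
\calD'=(J\cap\calD)\cup\big(\calE\setminus(J\cup\psi)\big),\qquad P'=\psi\cap(J\cup\calE).
\]

\emph{Sizes.} Comparing $J$ with $\emptyset$ gives $\rho(J)\le w(J)$. Let $\nu=|J\setminus(\calD\cup\psi)|$. These $\nu$ clauses lie in $\calE\setminus\calD'$. Since $\calD$ is good and $\rho$ is monotone,
\[
b(|J|-\nu)\le\rho(J)\le b|J|-\delta|J\cap\calO|.
\]
Hence $|J\cap\calO|\le b\nu/\delta$, and $|\calD'|\le b\nu/\delta+s-\nu\le bs/\delta$. By expansion,
\[
(b+\delta)|J\cap\psi|\le\rho(J)\le w(J)\le b|J\cap\psi|+bs+bs/\delta=b|J\cap\psi|+\delta\lambda .
\]
So $|J\cap\psi|\le\lambda$ and $|P'|\le\lambda+s$.

\emph{$\calD'$ is good.} Let $I\subseteq\calD'\cup\psi$ be allowed. If $|I\cap\psi|\ge\lambda$, then
\[
\rho(I)\ge(b+\delta)|I\cap\psi|\ge b|I\cap\psi|+\delta\lambda\ge b|I\cap\psi|+b|\calD'|\ge b|I|.
\]
Otherwise $I\cup J$ is allowed. We have $I\cap J\subseteq\calD\cup\psi$ and $I\setminus J\subseteq\calE\cup\psi$. By submodularity and the choice of $J$,
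\[
\rho(I)\ge\rho(I\cap J)+\rho(I\cup J)-\rho(J)\ge b|I\cap J|+w(I\setminus J)=b|I|.
\]

\emph{Implication.} Put $L=(\calD\cup P\cup\calE)\setminus J$. The set $J\cup L$ has at most $2\lambda+2s+1$ clauses of $\psi$, so it is allowed. By the choice of $J$, we have $\rho(J\cup L')-\rho(J)\ge w(L')\ge|L'|$ for all $L'\subseteq L$. Let $\sigma$ satisfy $F\land\calD'\land P'$, and take $\tau$ from the Hall property.

The clauses of $\calD\cup P$ that lie in $J$ belong to $\calD'\cup P'$, and the others lie in $L$. So $\tau$ satisfies $\calD\cup P$, and $M_{i+1}(\tau)=1$. The assignments $\sigma$ and $\tau$ agree on the clauses of $\calE\cap J$, and both satisfy $\calE\setminus J$. Therefore $M_{i+1}(\sigma)=1$.
\end{proof}

\subsection{Rank functions for holes and orders}

In this subsection $F$ is one of the following.
\begin{enumerate}
\item $\HOLES_n^N$, the clauses $\neg p_{ij}\lor\neg p_{i'j}$ for $i\ne i'\in[N]$ and $j\in[n]$. We put $\supp(p_{ij})=\{j\}$.
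\item $\ORDER_n$, the anti-symmetry, totality and transitivity clauses, which say that the variables $x_{uv}$ encode a linear order on $[n]$. For $u<v$ we replace $x_{vu}$ by $1+x_{uv}$ in all literals. This changes no truth value under a proper assignment. We put $\supp(x_{uv})=\{u,v\}$.
\end{enumerate}
For $K\subseteq[n]$, a variable is \emph{inside $K$} if its support is contained in $K$. Let $\Out(K)$ be the set of all other variables. Let $\Far(K)\subseteq\Out(K)$ consist of those whose support is disjoint from $K$. The rank of a set of forms \emph{on} a set of variables is the rank of the corresponding columns of their coefficient matrix. Let $r(J,K)$ be the rank on $\Out(K)$ of all literals of the clauses in $J$, and define
\begin{equation}\label{eq:rho}
\rho(J)=\min_{K\subseteq[n]}\big(|K|/7+r(J,K)\big).
\end{equation}
A minimizing $K$ plays the role of the closure of Efremenko, Garl\'{\i}k and Itsykson~\cite{EGI}. Their setting is a product space and the set of linear orders is not, so the Hall property takes more work. We first describe some independent local changes of a proper assignment.

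\begin{lemma}\label{lem:moves}
Let $Y\subseteq\Out(K)$ be such that the sets $\supp(x)\setminus K$, $x\in Y$, are pairwise disjoint. There is an affine map $\theta(\sigma,\beta)$ over $\bbF_2$, where $\beta\in\bbF_2^Y$, with the following properties.
\begin{enumerate}
\item If $\sigma$ is proper, then $\theta(\sigma,\beta)$ is proper and agrees with $\sigma$ inside $K$.
\item Flipping $\beta_x$ flips $x$. If $x\in\Far(K)$, it flips no other variable. Otherwise every other variable it flips lies in $\Far(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For holes, copy the variables inside $K$, set $x=\beta_x$ for $x\in Y$, and set the rest to $0$.

For orders, arrange $K$ as in $\sigma$ and expand each $u\in K$ into an interval. If $v_1,\dots,v_q$ are the elements that variables of $Y$ compare with $u$, start from $u$ and attach $v_1,\dots,v_q$ in turn. Each goes to the left or right end of the interval according to its bit of $\beta$. After all the intervals place the remaining elements in a fixed order in which the two elements of each $x\in Y\cap\Far(K)$ are adjacent. Order such a pair according to $\beta_x$.

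Up to negation, each variable of the result is a constant, a variable of $\sigma$, or a bit of $\beta$. So the map is affine. The bit of $v_j$ changes exactly the comparisons of $v_j$ with $u,v_1,\dots,v_{j-1}$.
\end{proof}

To select the set $Y$ we need a linear-algebraic version of Haxell's matching theorem~\cite{Hax}. Results of this kind were proved topologically by Aharoni and Berger~\cite{AB}. We include a direct proof by Haxell's method.

\begin{lemma}\label{lem:matching}
Let each element $x$ of a finite set carry a vector $g_x$ and a set $S_x$ of one or two points. Suppose that for every set $Q$ of points, the vectors $g_x$ with $S_x\cap Q=\emptyset$ have rank at least $d-|Q|/3$. Then there are $d$ elements with independent vectors and pairwise disjoint sets.
\end{lemma}
\begin{proof}
Call a set of elements a \emph{matching} if their vectors are independent and their sets are disjoint. Suppose that the largest matchings have size less than $d$. Consider tuples $(Y;x_1,\dots,x_i)$, where $Y$ is a largest matching and $i\ge0$. Let $Y_j$ consist of the elements of $Y$ whose sets meet $S_{x_j}$, and let $Y_{<j}=Y_1\cup\dots\cup Y_{j-1}$. For each $j\le i$ we require:
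\begin{enumerate}
\item $S_{x_j}$ is disjoint from the sets of $x_1,\dots,x_{j-1}$ and of the elements of $Y_{<j}$.
\item $g_{x_j}$ is not spanned by the vectors of $Y\setminus Y_{<j}$.
\item $Y_j\ne\emptyset$ if $j<i$.
\end{enumerate}
The $Y_j$ are disjoint, so $i\le d$. Choose a tuple for which $(|Y_1|,\dots,|Y_i|,\infty)$ is lexicographically least.

Suppose that no $Y_j$ is empty. Let $Q$ be the union of the sets of all $x_j$ and of all elements of $Y_{<i+1}$. Then $|Q|\le\sum_j(2+|Y_j|)\le3|Y_{<i+1}|$. So the elements avoiding $Q$ have rank at least $d-|Y_{<i+1}|>|Y\setminus Y_{<i+1}|$. One of them can be appended as $x_{i+1}$, contradicting minimality.

Hence $i\ge1$ and $Y_i=\emptyset$. Since $Y$ is largest, $g_{x_i}$ is a linear combination of the vectors of $Y$. By condition~2 this combination involves some $y\in Y_j$ with $j<i$. Take $j$ as small as possible. Then $Y'=(Y\setminus\{y\})\cup\{x_i\}$ is a largest matching, and $Y'\setminus Y_{<l}$ has the same span as $Y\setminus Y_{<l}$ for $l\le j$. Thus $(Y';x_1,\dots,x_j)$ is a valid tuple, with sets $Y_1,\dots,Y_{j-1},Y_j\setminus\{y\}$. This again contradicts minimality.
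\end{proof}

\begin{lemma}\label{lem:cube}
Let $\ell_1,\dots,\ell_d$ be linear forms over a field $\bbK\supseteq\bbF_2$, and let $K\subseteq[n]$. Suppose that for every $K'\supseteq K$ their rank on $\Out(K')$ is at least $d-|K'\setminus K|/7$. Then for every proper $\sigma$ there is an affine map $\Theta$ on $\bbF_2^d$ such that:
\begin{enumerate}
\item All values of $\Theta$ are proper assignments that agree with $\sigma$ inside $K$.
\item The linear parts of $\ell_1\circ\Theta,\dots,\ell_d\circ\Theta$ are independent over $\bbK$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $r_1(K')$ and $r_2(K')$ be the ranks of the forms on $\Out(K')$ and on $\Far(K')$. Choose $H\supseteq K$ that minimizes
\[
|H|/3+r_1(H)+r_2(H).
\]
Comparing $H$ with $K$ gives $|H\setminus K|\le6d$. So $d'=r_1(H)\ge d/7>0$.

The hypothesis and the conclusion depend only on the span of the forms. We may therefore assume that $\ell_1,\dots,\ell_{d-d'}$ involve only variables inside $H$. These forms satisfy the hypothesis, because deleting $d'$ rows lowers a rank by at most $d'$. Let $\Theta_0$ be the map given for them by induction.

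Let $G_x\in\bbK^d$ be the column of coefficients of a variable $x$, and let $U$ be the span of the columns of $\Far(H)$. For $x\in\Out(H)$ put $S_x=\supp(x)\setminus H$ and define a vector in $U\oplus(\bbK^d/U)$ by
\[
g_x=\begin{cases}(G_x,0)&\text{if }x\in\Far(H),\\(0,G_x+U)&\text{otherwise.}\end{cases}
\]
Let $Q\subseteq[n]\setminus H$. The vectors of the first kind whose sets avoid $Q$ have rank $r_2(H\cup Q)$. Supports have size at most two, so every $x\in\Out(H\cup Q)$ either lies in $\Far(H)$ or has $S_x\cap Q=\emptyset$. Hence the vectors of the second kind whose sets avoid $Q$ have rank at least $r_1(H\cup Q)-\dim U$. By the choice of $H$, the total rank is at least
\[
r_2(H\cup Q)+r_1(H\cup Q)-r_2(H)\ge d'-|Q|/3 .
\]
Lemma~\ref{lem:matching} gives a set $Y$ of $d'$ variables with independent $g_x$ and disjoint $S_x$. All the $g_x$ together have rank $d'$. So the columns of $Y\cap\Far(H)$ form a basis of $U$, and the other columns of $Y$ are independent modulo $U$.

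Take $\theta$ from Lemma~\ref{lem:moves} for $H$ and $Y$, and put $\Theta(\alpha,\beta)=\theta(\Theta_0(\alpha),\beta)$. Flipping $\beta_x$ changes the vector of values of the forms by $G_x$ if $x\in\Far(H)$, and by an element of $G_x+U$ otherwise. These $d'$ changes are independent, and their first $d-d'$ coordinates are zero. For $i\le d-d'$ we have $\ell_i(\Theta(\alpha,\beta))=\ell_i(\Theta_0(\alpha))$. So the matrix of linear parts is block triangular with non-singular diagonal blocks.
\end{proof}

\begin{lemma}\label{lem:rank}
The function~\eqref{eq:rho} is a rank function for $\HOLES_n^N$ and for $\ORDER_n$.
\end{lemma}
\begin{proof}
Clearly $\rho$ is monotone and $\rho(\emptyset)=0$. We have
\[
\Out(K_1\cup K_2)\subseteq\Out(K_1)\cap\Out(K_2),\qquad\Out(K_1\cap K_2)=\Out(K_1)\cup\Out(K_2).
\]
So~\eqref{eq:bisub} gives
\[
r(J_1,K_1)+r(J_2,K_2)\ge r(J_1\cup J_2,K_1\cup K_2)+r(J_1\cap J_2,K_1\cap K_2).
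\]
Taking $K_1$ and $K_2$ to be minimizers for $J_1$ and $J_2$ shows that $\rho$ is submodular.

Let $J$, $L$ and $\sigma$ be as in the Hall property, and let $K$ attain the minimum in $\rho(J)$. Write each literal as $f=1$ with $f$ an affine form. Choose such forms $f_1,\dots,f_q$ from $J$ that are a basis of the literals of $J$ on $\Out(K)$, so that $q=r(J,K)$. For $D\in L$ put $\ell_D=\sum_{(f=1)\in D}\xi_{D,f}f$, where the $\xi_{D,f}$ are independent indeterminates. Let $\bbK=\bbF_2(\xi)$ and $d=q+|L|$.

Fix $K'\supseteq K$. Specializing the indeterminates cannot increase a rank. So by Lemma~\ref{lem:rado} the rank of the $d$ forms $f_j$, $\ell_D$ on $\Out(K')$ is at least
\begin{align*}
\min_{L'\subseteq L}\big(r(J\cup L',K')+|L\setminus L'|\big)
&\ge\min_{L'\subseteq L}\big(\rho(J\cup L')+|L\setminus L'|\big)-|K'|/7\\
&\ge\rho(J)+|L|-|K'|/7=d-|K'\setminus K|/7.
\end{align*}
Apply Lemma~\ref{lem:cube} to their linear parts to obtain $\Theta$, and consider
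\[
\Pi=\prod_{j=1}^q\big(f_j+f_j(\sigma)+1\big)\prod_{D\in L}\ell_D .
\]
Then $\Pi\circ\Theta$ is a product of $d$ affine functions of $d$ bits. When we sum it over $\bbF_2^d$, every monomial that misses a bit cancels. What remains is the permanent of the matrix of linear parts. In characteristic two this is the determinant, which is non-zero.

Hence $\Pi(\tau)\ne0$ for some value $\tau$ of $\Theta$. Since $\ell_D(\tau)\ne0$, the proper assignment $\tau$ satisfies every $D\in L$. It agrees with $\sigma$ on all $f_j$ and inside $K$, and therefore on every literal of $J$.
\end{proof}

\subsection{Applications}\label{sec:app}

\subsubsection{Pigeonhole principle}

For $N>n$, the formula $\PHP_n^N$ consists of $\HOLES_n^N$ and the pigeon clauses $\bigvee_{j\in[n]}p_{ij}$ for $i\in[N]$.

\begin{theorem}
Every functional refutation of $\PHP_n^N$ has space at least $n/280-1$.
\end{theorem}
\begin{proof}
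A pigeon clause $C$ has $r(\{C\},K)=n-|K|$. So $\rho(J)\ge n/7$ for every non-empty set $J$ of pigeon clauses. By Lemma~\ref{lem:rank} the formula is $(\lfloor n/14\rfloor,1)$-expanding, and Theorem~\ref{thm:linear} applies.
\end{proof}

This is optimal up to a constant factor, since space $O(n)$ suffices in resolution~\cite{ET}.

\subsubsection{Ordering principle}

For a graph $G$ on $[n]$, the formula $\GOP(G)$ consists of $\ORDER_n$ and, for each vertex $u$, the clause $\bigvee_{v}x_{vu}$ over the neighbours $v$ of $u$. The ordering principle $\Ordering_n$ is the case of the complete graph. We call $G$ an \emph{$(m,c)$-vertex expander} if every set $U$ of at most $m$ vertices has at least $c|U|$ neighbours outside $U$.

\begin{theorem}\label{thm:order}
Every functional refutation of $\Ordering_n$ has space at least $n/280-1$. If $G$ is an $(m,14)$-vertex expander, every functional refutation of $\GOP(G)$ has space greater than $(m-1)/20$. Both bounds hold for PCR monomial space over every field.
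\end{theorem}
\begin{proof}
Let $J$ be the set of clauses of the vertices in $U$, and let $W$ be the set of neighbours of $U$ outside $U$. Each $v\in W\setminus K$ gives a literal of $J$ on a different variable of $\Out(K)$. Hence $r(J,K)\ge|W\setminus K|$ and $\rho(J)\ge|W|/7$. So $\GOP(G)$ is $(m,1)$-expanding. In the complete graph a single clause already has $\rho\ge(n-1)/7$, so $\Ordering_n$ is $(\lfloor(n-1)/14\rfloor,1)$-expanding. Apply Theorem~\ref{thm:linear}.
\end{proof}

Random regular graphs of large constant degree are $(\Omega(n),14)$-vertex expanders, so the linear bound also holds for formulas of bounded width. It is optimal. Finding the minimum with $n-1$ comparisons gives a tree-like resolution refutation of size $2^{O(n)}$, and hence one of space $O(n)$~\cite{ET}.

In fact, over the order axioms extensibility alone gives a linear bound.

\begin{theorem}
If $\phi$ is a linear CNF in the variables $x_{uv}$ that is $m$-extensible w.r.t.\ $\ORDER_n$, then every functional refutation of $\phi$ has space at least $m/280-1$.
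\end{theorem}
\begin{proof}
Move into $F$ all clauses that hold in every linear order. Any other clause $C$ is falsified by some proper $\sigma$. For any $K$, at most $|K|$ equations fix the order of $\sigma$ on $K$, and $r(\{C\},K)$ further equations fix all literals of $C$. Extensibility gives $|K|+r(\{C\},K)\ge m$, so $\rho(\{C\})\ge m/7$. Thus $\phi$ is $(\lfloor m/14\rfloor,1)$-expanding, and Theorem~\ref{thm:linear} applies.
\end{proof}

\subsubsection{Dense linear ordering principle}

The formula $\DLO_n$, which says that a linear order on $[n]$ is dense, is $\lfloor(n-3)/3\rfloor$-extensible~\cite{GOR}. So Theorem~\ref{thm:space} gives $as\ge\lfloor(n-3)/3\rfloor$, and Theorem~\ref{thm:total} shows that $\ResXor$ refutations store $\Omega(n^2)$ literals. The witness variables of $\DLO_n$ involve three elements each, so Lemma~\ref{lem:rank} does not cover this formula.

\subsubsection{Random formulas}

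\begin{theorem}
Fix $k\ge3$ and $\Delta>0$. With probability $1-o(1)$, every functional refutation of a random $k$-CNF with $n$ variables and $\Delta n$ clauses has space $\Omega(n)$.
\end{theorem}
\begin{proof}
Take $F=\emptyset$, and let $\rho(J)$ be the rank of the linear parts of the literals in $J$. Under the hypothesis of the Hall property, Lemma~\ref{lem:rado} selects a literal from each clause of $L$ so that the selected forms are independent modulo those of $J$. We can satisfy these literals without changing any literal of $J$. So $\rho$ is a rank function.

For ordinary clauses $\rho(J)$ is the number of variables in $J$. The probability that some $j$ clauses contain at most $v=\lfloor3j/2\rfloor$ variables is at most
\[
\binom{\Delta n}{j}\binom{n}{v}\Big(\frac vn\Big)^{3j}\le\big(c\sqrt{j/n}\big)^j,
\]
where $c$ depends only on $\Delta$. For a small constant $\gamma>0$ the sum over $1\le j\le\gamma n$ is $o(1)$. So the formula is $(\lfloor\gamma n\rfloor,1/2)$-expanding with probability $1-o(1)$, and Theorem~\ref{thm:linear} applies.
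\end{proof}

This is again optimal, since every unsatisfiable CNF in $n$ variables has resolution space $n+O(1)$~\cite{ET}.

\section{Width and Space}

We finish by showing that a width lower bound also supplies a strategy.

\begin{lemma}\label{lem:width}
Let $\phi$ be a linear $r$-CNF with no $\ResXor$ refutation of width $w$, where $w\ge r\ge2$. Then $\phi$ has a $(w-r+1)$-strategy.
\end{lemma}
\begin{proof}
Call a clause \emph{derivable} if it has a derivation from $\phi$ of width at most $w$. Let $\calH$ consist of the systems $A$ with $|A|\le w$ for which $\neg A$ is not derivable. This family contains $\emptyset$, and by weakening it is closed under subsets.

Suppose that $(*)$ fails for $A$, $C$ and $B$, where $|A|\le w-r$. Let $\Gamma$ be the set of equations $e$ such that $\neg A\lor e$ is derivable. By assumption $\Gamma$ contains the equations of $\neg B$. It also contains $0=0$ and the equations of $A$, because tautologies follow from $C$ by weakening.

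The set $\Gamma$ is closed under sums. Given $f=\alpha$ and $f'=\alpha'$ in $\Gamma$, weaken $\neg A\lor(f'=\alpha')$ to
\[
\neg A\lor(f=\alpha+1)\lor(f+f'=\alpha+\alpha')
\]
and resolve with $\neg A\lor(f=\alpha)$. This takes width at most $|A|+2\le w$.

If $A\land\neg B$ is inconsistent, then $\Gamma$ contains $0=1$, so $\neg A$ is derivable. Otherwise $A\land\neg B$ is a consistent system that implies every equation of $\neg C$. These equations then lie in its span, and hence in $\Gamma$. Resolving away the literals of $C$ derives $\neg A$ in width at most $|A|+r\le w$. Both cases contradict $A\in\calH$.
\end{proof}

\begin{theorem}\label{thm:width}
Let $\phi$ be an unsatisfiable linear $r$-CNF with $r\ge2$, and suppose that $m=\Width(\phi)-r$ is positive. Every functional refutation of $\phi$ with space $s$ and alternation $a$ satisfies
\[
\Width(\phi)\le as+r.
\]
In particular, $\Space(\phi)\ge\Width(\phi)-r$. Moreover, every $\ResXor$ refutation of $\phi$ has a configuration with $m^2/8-O(m)$ occurrences of literals.
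\end{theorem}
\begin{proof}
Lemma~\ref{lem:width} with $w=\Width(\phi)-1$ gives an $m$-strategy. Apply Theorems~\ref{thm:space} and~\ref{thm:total}.
\end{proof}

\end{document}
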